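\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{org}{Organization}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFL}{\widehat{HFL}}
\newcommand{\CFL}{\mathcal{CFL}}
\newcommand{\CFK}{\mathcal{CFK}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Degree one maps and Heegaard Floer homology]{Rank inequalities for degree one maps: collapsing a two-bridge link exterior}
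\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karakurt and Lidman conjectured that a map of non-zero degree between homology spheres cannot increase the dimension of $\HF$. We prove the inequality for every degree one map between rational homology spheres that collapses the exterior of a two-bridge link of linking number $\pm1$ onto a torus. The manifolds on the two sides and the gluing maps are arbitrary. The proof uses the surgery exact triangle to pass to large framings, and then a degeneration of modules over a quadric cone. As a byproduct, we obtain new cases of a question of Juh\'asz and Marengon on knot Floer homology. The general conjecture remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Heegaard Floer homology $\HF(Y)$ of a closed $3$-manifold was introduced by Ozsv\'ath and Szab\'o, and its dimension is often used to measure the complexity of $Y$. A classical way to compare the complexity of two manifolds is to ask for a map of non-zero degree between them. Such a map induces no known map on Floer homology. Nevertheless, the following is expected.

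\begin{conj}[{Karakurt--Lidman \cite[Conjecture 9.4]{KL}}]\label{conj}
Suppose $Y\to Y'$ is a map of non-zero degree between integer homology spheres. Then $\dim\HF(Y)\ge\dim\HF(Y')$.
\end{conj}

Juh\'asz and Marengon \cite[Question 1.9]{JM} asked for the analogous inequality in knot Floer homology, for epimorphisms of knot groups that preserve the peripheral structure. The corresponding inequality for the genus is now a theorem \cite{SP}.

Karakurt and Lidman proved their inequality for Seifert homology spheres \cite{KL}. Hanselman, Rasmussen and Watson \cite{HRW} proved it for a \emph{pinch}, which replaces a homology solid torus by a solid torus. Shen \cite{Shen} treated the knot Floer homology of satellites with $(1,1)$-patterns, and there are related inequalities for covering maps \cite{LM}. A pinch collapses everything on one side of a torus. In this paper, we collapse a piece in the middle of the manifold and keep both of its neighbours. As far as we know, no case of Conjecture \ref{conj} was known in which a hyperbolic piece is removed in this way.

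Let us describe the maps. Suppose $L=L_1\cup L_2\subset S^3$ is an oriented link with linking number $\pm1$, and let $H$ be the Hopf link with the same linking number. The exterior $E(H)$ is $T^2\times[0,1]$. Suppose $X_1$ and $X_2$ are $3$-manifolds with torus boundary, and define
\begin{equation}\label{eq:Y}
Y=X_1\cup E(L)\cup X_2,\qquad Y'=X_1\cup E(H)\cup X_2\cong X_1\cup X_2,
\end{equation}
using the same gluing maps in meridian--longitude coordinates. Each boundary torus of $E(L)$ carries $H_1(E(L))$ isomorphically. Hence there is a map $E(L)\to E(H)$ that is a homeomorphism on the boundary and matches the meridians and longitudes. It extends by the identity to a degree one map $Y\to Y'$, which is an isomorphism on homology. Our main result is as follows.

\begin{thm}[Rank inequality]\label{thm:main}
Suppose $L$ is a two-bridge link with linking number $\pm1$. Let $Y$ and $Y'$ be as in \eqref{eq:Y}, and suppose $Y'$ is a rational homology sphere. Then
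\[
\dim_{\F_2}\HF(Y)\ge\dim_{\F_2}\HF(Y').
\]
\end{thm}

\begin{rem}
Unless $L=H$, the manifold $E(L)$ is hyperbolic. A basic example is the link formed by the Mazur pattern and its axis. If $X_1$ or $X_2$ is a solid torus, the map is a pinch and the theorem follows from \cite{HRW}. If both have incompressible boundary, then $E(L)$ is a JSJ piece of $Y$ whose two neighbours survive in $Y'$.
\end{rem}

\begin{rem}
Equality can hold for $L\neq H$. Infinitely many of these links are L-space links \cite{Liu}, and for their large surgeries both sides equal $|H_1(Y)|$.
\end{rem}

We call a pattern $Q$ in a solid torus \emph{two-bridge} if $Q$ and the axis of the solid torus form a two-bridge link.

\begin{cor}\label{cor:hfk}
Suppose $Q$ is a two-bridge pattern with winding number one. Then for any knot $K\subset S^3$ and any pattern $P$, we have
\[
\dim_{\F_2}\HFK(P(Q(K)))\ge\dim_{\F_2}\HFK(P(K)).
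\]
\end{cor}

The exterior of $P(Q(K))$ maps with degree one to that of $P(K)$, so this is a case of the question of Juh\'asz and Marengon. When $P$ is the core, it is contained in \cite{Shen}.

\begin{rem}
We do not prove Conjecture \ref{conj}, and we do not prove Theorem \ref{thm:main} for all links of linking number $\pm1$. Our argument uses that the components of $L$ are unknotted and that $\HFL(L)$ is thin.
\end{rem}

Since there is no map to compare the two groups, we compare their dimensions as the gluing maps vary. A crossing change makes the difference of the dimensions monotone under Dehn twists along the meridians of $L$. It then suffices to understand large twists, where the difference is computed by link Floer complexes. Following Borodzik--Liu--Zemke \cite{BLZ} and Chen--Zemke--Zhou \cite{CZZ}, we treat these complexes by commutative algebra. The Hopf link gives a rank one module on a three-dimensional quadric cone, and $L$ modifies this module at the vertex. The inequality comes from moving the modification to general points of the cone, where it contributes nothing.

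\begin{org}
Section \ref{sec:setup} fixes notation and collects the Floer-theoretic input and two algebraic lemmas. In Section \ref{sec:main}, we restate the theorem in terms of Dehn surgery, reduce it to four propositions, and deduce Corollary \ref{cor:hfk}. The remaining sections prove these propositions. Section \ref{sec:mono} treats monotonicity, Section \ref{sec:thin} treats large framings, and Section \ref{sec:bridge} treats the combinatorics of two-bridge links.
\end{org}

\section{Basic setup}\label{sec:setup}

\subsection{Conventions}
Manifolds are compact, connected and oriented. Floer homology is taken over $\F=\F_2$, and $\K$ is the algebraic closure of $\F$. A framing of a knot is a slope that meets the meridian once.

\begin{defn}
Suppose $L=L_1\cup L_2\subset S^3$ is a link. Suppose $\gamma\subset S^3\setminus L$ is a knot that bounds an embedded disk in $S^3\setminus L_1$ and another one in $S^3\setminus L_2$. A \textbf{positive move} replaces $L$ by its image after $(-1)$-surgery on $\gamma$. A \textbf{negative move} uses $(+1)$-surgery.
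\end{defn}

A move preserves the linking number, the knot types of the components, and their Seifert framings. Taking mirrors exchanges the two kinds of moves.

\subsection{Link Floer homology}
Put
\[
S=\F[U_1,V_1,U_2,V_2],\qquad T=S/(U_1V_1+U_2V_2).
\]
For an oriented two-component link $L\subset S^3$, the link Floer complex $\CFL(L)$ is a finitely generated free differential $S$-module \cite{OSlink,Zem1}. It has a Maslov grading $\gr$ and an Alexander grading $A=(A_1,A_2)$. The variable $U_i$ lowers $A_i$ by $1$ and $\gr$ by $2$, while $V_i$ raises $A_i$ by $1$ and preserves $\gr$. Setting all variables to zero and taking homology gives $\HFL(L)$. We will mostly use
\[
\deg=A_1+A_2-\gr-1,
\]
for which the four variables and the differential all have degree $1$. Taking the mirror dualizes $\CFL(L)$, and reversing $L_i$ exchanges $U_i$ and $V_i$, up to grading shifts.

We call $L$ \textbf{thin of degree $d$} if $\HFL(L)$ is supported in $\deg=d$. A non-split alternating link is thin, and its degree is determined by its signature \cite[Theorem 1.3]{OSlink}.

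For the Hopf link with linking number $1$, the complex has generators $a,b,x,y$ of degree $0$, with
\[
\partial x=U_2a+V_1b,\qquad \partial y=U_1a+V_2b.
\]
This is the standard free resolution of the ideal $(V_1,U_2)\subset T$, with $a\mapsto V_1$ and $b\mapsto U_2$. We write $M$ for this ideal, graded so that its two generators have degree $0$. Thus the Hopf complex is quasi-isomorphic to $M$ with the zero differential. We write $M_j$ for the part of degree $j$, and use $M_{\ge d}$ and $M_{<d}$ similarly.

\begin{lem}\label{lem:map}
Suppose $L$ has unknotted components and $L'$ is obtained from $L$ by a positive move. Then there is a chain map $f:\CFL(L)\to\CFL(L')$ that preserves all gradings and whose cone has finite dimensional homology.
\end{lem}

\begin{proof}
The trace of the surgery is $(S^3\times I)\#\overline{\mathbb{CP}}{}^2$. It contains two null-homologous annuli from $L$ to $L'$. Let $f$ be the link cobordism map for a spin$^c$ structure with $c_1^2=-1$. It preserves the gradings by \cite{Zem2}. Setting $V_1=V_2=1$ turns it into the usual map of a negative definite cobordism, which is an isomorphism on $HF^\infty$ \cite[Theorem 9.6]{OSabs}. Hence $f$ is a quasi-isomorphism after all four variables are inverted.

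Inverting $V_1$ amounts to forgetting one basepoint of $L_1$. This leaves a diagram of the unknot $L_2$ with an extra basepoint. So $V_1^{-1}H_*(\CFL(L))$ is free of rank one over
\[
T[V_1^{-1}]=\F[V_1^{\pm1},U_2,V_2].
\]
It has a generator with $\gr=0$ and $A=(\ell/2,\ell/2)$, where $\ell$ is the linking number. The same holds for $L'$. The map induced by $f$ is non-zero and preserves gradings, so it sends one generator to the other.

By symmetry, the same argument applies to the other three variables. The homology of $\cone(f)$ is thus finitely generated and vanishes after any one variable is inverted. Hence it is finite dimensional.
\end{proof}

For a link $J$ in a rational homology sphere $Z$, we take $\CFL(Z,J)$ to be the sum over all spin$^c$ structures on $Z$. Its Alexander grading takes rational values. For a knot we write $\CFK$. Under a connected sum along a component, these complexes are tensored over the two variables of that component \cite{OSlink,OSrat,Zem3}. We also need the large surgery formula.

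\begin{thm}\label{thm:large}
Suppose $J$ is a framed link with $n\le2$ components in a rational homology sphere $Z$, and let $\Lambda$ be its rational linking matrix. If the diagonal entries of $\Lambda$ are sufficiently large, then
\[
\HF(Z_\Lambda(J))\cong\bigoplus_{s\in\Lambda\cdot(-\frac12,\frac12]^n}H_*\big(\CFL(Z,J)/U_1V_1\big)_s,
\]
where the subscript denotes the Alexander grading.
\end{thm}

This is stated in \cite[Theorem 4.1]{OSrat} for knots, and in \cite[Theorem 12.1]{MO} for links in integer homology spheres. The proofs count small triangles in the winding regions and apply unchanged in the generality above. The statement also follows from the surgery formula for arbitrary framed links \cite{Zem4}.

\subsection{Algebraic lemmas}
The ring $S$ has finite global dimension. Hence free differential $S$-modules compute both morphisms and tensor products in the derived category. Unless a degree is specified, morphisms preserve $\deg$ and $A$.

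Let $\mathcal K$ be the Koszul complex on the four variables. It is quasi-isomorphic to $\F$ and is self-dual up to a shift of $A$. Its sixteen generators all have the same degree.

Put $\mathcal E=\F[\xi_1,\dots,\xi_4]/(\xi_1^2,\dots,\xi_4^2)$. Suppose a free differential $S$-module $B$ is generated in a single degree. Its differential is then linear:
\[
\partial=U_1\xi_1+V_1\xi_2+U_2\xi_3+V_2\xi_4.
\]
The equation $\partial^2=0$ says that the span $N$ of the generators is an $\mathcal E$-module. The free module $\mathcal E$ corresponds to $\mathcal K$. Define
\[
m(B)=\rk(\xi_1\xi_2\xi_3\xi_4:N\to N).
\]
Since $\mathcal E$ is self-injective, $B$ has $m(B)$ shifted copies of $\mathcal K$ as a direct summand.

If $L$ is thin, cancellation shows that $\CFL(L)$ is homotopy equivalent to such a complex $B$, which is unique up to isomorphism. We write $m(L)=m(B)$. This number is unchanged by mirroring $L$ or reversing a component.

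\begin{lem}\label{lem:dade}
Suppose $B$ and $B'$ are finitely generated free differential $S$-modules generated in the same single degree. Suppose $f:B\to B'$ is a chain map whose cone has finite dimensional homology. Then
\[
B\oplus\mathcal K^{a}\cong B'\oplus\mathcal K^{b}\qquad\text{with}\quad b-a=m(B)-m(B'),
\]
where the copies of $\mathcal K$ may have shifted Alexander gradings.
\end{lem}

\begin{proof}
For degree reasons, $f$ is induced by a map $N\to N'$ of $\mathcal E$-modules. Extend it to a graded surjection $N\oplus\mathcal E^a\to N'$, and let $N''$ be the kernel. The complex $N''\otimes S$ has finite dimensional homology, so its fibre at any non-zero point of $\K^4$ is acyclic. In other words, $N''\otimes\K$ is free over $\K[\xi]/(\xi^2)$ for every non-zero linear combination $\xi$ of the $\xi_i$.

The algebra $\mathcal E$ is the group algebra of $(\mathbb Z/2)^4$, and Dade's lemma \cite{Dade} says that a module with this property is free. So $N''\cong\mathcal E^b$. It is then injective, and the extension splits. The value of $b-a$ follows from the additivity of $m$.
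\end{proof}

\begin{lem}\label{lem:half}
Suppose $D$ is a finitely generated free differential $\K[t]$-module and $D\otimes\K(t)$ is acyclic. Then the image of $H_*(D)\to H_*(D/tD)$ has dimension $\frac12\dim H_*(D/tD)$.
\end{lem}

\begin{proof}
The module $H_*(D)$ is finite dimensional, so the kernel and cokernel of $t$ on it have equal dimensions. Now use the exact sequence
\[
0\to H_*(D)/t\to H_*(D/tD)\to\ker\big(t|_{H_*(D)}\big)\to0.\qedhere
\]
\end{proof}

\section{The rank inequality}\label{sec:main}

\subsection{Reformulation by Dehn surgery}
Fix oriented framed knots $K_i\subset Z_i$ in rational homology spheres, for $i=1,2$. For a link $L=L_1\cup L_2\subset S^3$, form the link
\[
J=(L_1\#K_1)\cup(L_2\#K_2)\subset Z_1\#Z_2.
\]
Frame its components using the Seifert framings of the $L_i$ and the given framings of the $K_i$. For $p=(p_1,p_2)\in\mathbb Z^2$, add $p_i$ meridians to the $i$-th framing and let $Y_p(L)$ be the resulting surgery. Define
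\[
D_p(L)=\dim\HF(Y_p(L)),\qquad \kappa=2\dim\HFK(Z_1,K_1)\cdot\dim\HFK(Z_2,K_2).
\]

The exterior of a connected sum contains a composing space, and integral surgery turns this space into $T^2\times I$. Hence $Y_p(L)$ is the union of $E(L)$ and the exteriors of $K_1$ and $K_2$, glued so that the meridians match. Changing $p_i$ changes the $i$-th gluing by a Dehn twist along the meridian.

Conversely, in \eqref{eq:Y} let $\mu_i\subset\partial X_i$ be the curve glued to the meridian of $L_i$. If both fillings $Z_i=X_i(\mu_i)$ are rational homology spheres, take $K_i$ to be their cores. Then $Y=Y_p(L)$ and $Y'=Y_p(H)$ for the same $p$. In this case we prove a slightly stronger statement.

\begin{thm}\label{thm:surgery}
Suppose $L$ is a two-bridge link with linking number $\pm1$. Then for any $p\in\mathbb Z^2$, we have
\[
D_p(L)\ge D_p(H)+m(L)\,\kappa.
\]
\end{thm}

\subsection{A strategy of the proof}
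The first proposition lets us pass from arbitrary framings to large ones. It is proved in Section \ref{sec:mono}.

\begin{prop}\label{prop:mono}
Suppose $L'$ is obtained from $L$ by a positive move. Then $D_p(L)-D_p(L')$ is a non-increasing function of $p_1$ and of $p_2$.
\end{prop}

We combine it with computations for large framings to prove the next two propositions in Section \ref{sec:thin}.

\begin{prop}\label{prop:neutral}
Suppose $L$ and $L'$ have unknotted components and are thin of the same degree. If $L'$ is obtained from $L$ by a positive move, then for any $p$ we have
\[
D_p(L)-m(L)\kappa=D_p(L')-m(L')\kappa.
\]
\end{prop}

\begin{prop}\label{prop:signed}
Suppose $L$ is thin and can be changed into a Hopf link $H$ by a sequence of moves of the same sign. Then for any $p$ we have
\[
D_p(L)-m(L)\kappa\ge D_p(H).
\]
\end{prop}

The last proposition shows that these two kinds of steps suffice. It is proved in Section \ref{sec:bridge}.

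\begin{prop}\label{prop:bridge}
Suppose $L$ is an oriented two-bridge link with linking number $\pm1$. Then there are two-bridge links $L=L^0,L^1,\dots,L^r$, all thin of the same degree, with the following properties.
\begin{enumerate}
\item For any $j$, one of $L^j$ and $L^{j+1}$ is obtained from the other by a positive move.
\item The link $L^r$ can be changed into a Hopf link by moves of the same sign.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:surgery}]
The components of a two-bridge link are unknotted. By Propositions \ref{prop:neutral} and \ref{prop:bridge}, the number $D_p(L^j)-m(L^j)\kappa$ is independent of $j$. For $j=r$, it is at least $D_p(H)$ by Proposition \ref{prop:signed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $Y'$ is a rational homology sphere, each $X_i$ has exactly one slope whose filling has positive first Betti number. We induct on the number of indices $i$ for which this slope is $\mu_i$. If there are none, Theorem \ref{thm:surgery} applies.

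Otherwise, suppose $b_1(X_1(\mu_1))>0$. Choose a curve on $\partial X_1$ meeting $\mu_1$ once, and push it into $X_1$ to obtain a knot $\nu$. Let $X_1^k$, $Y^k$ and $Y'^k$ be the results of $k$-surgery on $\nu$ with respect to the torus framing.

In $X_1(\mu_1)$, the knot $\nu$ is isotopic to the core of the filling. So $X_1^k(\mu_1)$ is a filling of $X_1$ along a slope other than $\mu_1$, and is a rational homology sphere. For large $k$, the manifold $Y'^k$ is also a rational homology sphere. By induction,
\begin{equation}\label{eq:k}
\dim\HF(Y^k)\ge\dim\HF(Y'^k).
\end{equation}

Apply Theorem \ref{thm:large} to $\nu\subset Y$. The grading $s$ runs over an interval of length $k+O(1)$. Each spin$^c$ structure on $Y$ occupies a coset of $\mathbb Z$. For large $|s|$, its summand is $\HF(Y)$ in that spin$^c$ structure or in its translate by the class of $\nu$. Hence
\[
\dim\HF(Y^k)=k\dim\HF(Y)+O(1),
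\]
and similarly for $Y'$. Dividing \eqref{eq:k} by $k$ and letting $k\to\infty$ finishes the proof.
\end{proof}

\subsection{An inequality for knot Floer homology}

\begin{proof}[Proof of Corollary \ref{cor:hfk}]
For a knot $R\subset S^3$, Theorem \ref{thm:large} gives $\dim\HF(S^3_n(R))=n+c(R)$ for large $n$, where
\[
c(R)=\sum_{s\in\mathbb Z}\big(\dim H_*(\CFK(R)/UV)_s-1\big).
\]

Let $F_k$ be the connected sum of $k$ figure-eight knots. The complex of the figure-eight knot is the sum of $\F[U,V]$ and the Koszul complex on $U$ and $V$. So $\CFK(F_k)$ is the sum of $\F[U,V]$ and $(5^k-1)/4$ shifted Koszul complexes. Each Koszul complex is quasi-isomorphic to $\F$, on which $UV$ acts by zero. Therefore
\begin{equation}\label{eq:c}
c(R\#F_k)=c(R)+\tfrac12(5^k-1)\dim\HFK(R).
\end{equation}

Let $L$ be the link formed by $Q$ and its axis. Take $X_2$ to be the exterior of $K$, and take $X_1$ to be the $n$-surgery on $P\#F_k$ in the solid torus. With the usual satellite gluings,
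\[
Y=S^3_n\big(P(Q(K))\#F_k\big),\qquad Y'=S^3_n\big(P(K)\#F_k\big).
\]
Theorem \ref{thm:main} for large $n$ gives $c(P(Q(K))\#F_k)\ge c(P(K)\#F_k)$. Substitute \eqref{eq:c} and let $k\to\infty$.
\end{proof}

\section{Dehn surgery and moves}\label{sec:mono}

In this section, we prove the monotonicity. We only need the surgery exact triangle \cite{OSprop}, together with the composition law and the blow-up formula for cobordism maps \cite{OS4}.

\begin{proof}[Proof of Proposition \ref{prop:mono}]
By symmetry, it suffices to consider $p_1$. Put $q=(p_1+1,p_2)$. Let $Z$ be obtained by doing the surgery on $L_2\#K_2$ only, and define $Z'$ in the same way from $L'$. There is an exact triangle
\[
\HF(Z)\to\HF(Y_p(L))\to\HF(Y_q(L))\xrightarrow{\ h\ }\HF(Z),
\]
where $h$ is induced by a $2$-handle attached in the first surgery solid torus. Exactness gives
\begin{equation}\label{eq:inc}
D_q(L)-D_p(L)=2\rk h-\dim\HF(Z).
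\end{equation}
The same formula holds for $L'$, with a map $h':\HF(Y_q(L'))\to\HF(Z')$.

Let $\gamma$ be the curve defining the move. It has linking number zero with both components, so it bounds a surface $F\subset E(L)$. We choose $\gamma$ and $F$ away from the balls used for the connected sums. Attaching a $(-1)$-framed $2$-handle along $\gamma$ gives cobordisms
\[
W:Y_q(L)\to Y_q(L'),\qquad W_Z:Z\to Z'.
\]
Both contain the closed surface $\widehat F$ obtained by capping off $F$ with the core of the handle. Let $\phi$ and $\phi_Z$ be the sums of their cobordism maps over the spin$^c$ structures $\mathfrak s$ with $\langle c_1(\mathfrak s),[\widehat F]\rangle=1$.

The handle along $\gamma$ is disjoint from the handle defining $h$, so the two can be attached in either order. By the composition law,
\begin{equation}\label{eq:square}
\phi_Z\circ h=h'\circ\phi.
\end{equation}
Indeed, both sides are the sum over the spin$^c$ structures on the same two-handle cobordism that satisfy the same condition on $\widehat F$.

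The curve $\gamma$ bounds a disk in $S^3\setminus L_2$, and hence in $Z$. So $Z'\cong Z$ and $W_Z=(Z\times I)\#\overline{\mathbb{CP}}{}^2$. Since $H_2(S^3\setminus L_2)=0$, the class $[\widehat F]$ is that of the exceptional sphere up to sign. The blow-up formula shows that $\phi_Z$ is an isomorphism.

Now \eqref{eq:square} gives $\rk h\le\rk h'$. By \eqref{eq:inc}, we conclude that
\[
D_q(L)-D_p(L)\le D_q(L')-D_p(L').\qedhere
\]
\end{proof}

\section{Thin complexes and large framings}\label{sec:thin}

Define a finitely generated free differential $S$-module
\[
C=\cone(U_1V_1:C_0\to C_0),\qquad C_0=\CFK(Z_1,K_1)\otimes_\F\CFK(Z_2,K_2).
\]
For an Alexander graded differential $S$-module $B$, put
\[
h_s(B)=\dim H_*(C\otimes_SB)_s.
\]
Theorem \ref{thm:large} and the connected sum formula give
\begin{equation}\label{eq:large}
D_p(L)=\sum_{s\in\mathcal P_p}h_s(\CFL(L))\qquad\text{for }p_1,p_2\gg0.
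\end{equation}
The parallelogram $\mathcal P_p$ depends on $L$ only through its linking number. It contains any given finite set once $p_1$ and $p_2$ are large. Since $\mathcal K\simeq\F$, any shifted copy of $\mathcal K$ satisfies
\begin{equation}\label{eq:kappa}
\sum_sh_s(\mathcal K)=\dim H_*(C\otimes_S\F)=\kappa.
\end{equation}

\subsection{Moves that preserve the degree}

\begin{proof}[Proof of Proposition \ref{prop:neutral}]
By Lemmas \ref{lem:map} and \ref{lem:dade}, we have
\begin{equation}\label{eq:stable}
\CFL(L)\oplus\mathcal K^a\simeq\CFL(L')\oplus\mathcal K^b,\qquad b-a=m(L)-m(L').
\end{equation}
So \eqref{eq:large} and \eqref{eq:kappa} give
\[
D_p(L)-D_p(L')=(b-a)\kappa\qquad\text{for }p_1,p_2\gg0.
\]

If $p_1,p_2\ll0$, then $-Y_p(L)$ is a large positive surgery built from the mirrors of $L$, $K_1$ and $K_2$. Mirroring preserves $\kappa$ and the dimension of $\HF$. Dualizing \eqref{eq:stable} therefore gives the same value $(b-a)\kappa$ for these $p$.

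By Proposition \ref{prop:mono}, the difference is monotone in each variable. Hence it is constant.
\end{proof}

\subsection{A direct summand}
The next lemma is a two-component analogue of the splitting of a staircase from the complex of a thin knot \cite{Pet}.

\begin{lem}\label{lem:retract}
Suppose $B$ is a finitely generated free differential $S$-module generated in degree $d$. Suppose $f:B\to M$ is a chain map whose cone has finite dimensional homology. Then $d\ge0$, and $M_{\ge d}$ is a retract of $B$ in the derived category.
\end{lem}

\begin{proof}
Since $f\neq0$, we have $d\ge0$. The image of $f$ lies in $M_{\ge d}$.

Choose $n\ge d$ so that $\cone(f)$ has no homology in degrees at least $n$. The $i$-th term in the minimal free resolution of $M_{\ge n}$ is generated in internal degrees at least $n+i$. Viewed as a differential module, this resolution therefore has all generators in degrees at least $n$. Filtering it by $i$ shows that every morphism $M_{\ge n}\to\cone(f)$ vanishes. So the inclusion $M_{\ge n}\to M$ factors as $f\circ g_n$ for some morphism $g_n:M_{\ge n}\to B$.

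We extend $g_n$ downwards. Suppose $j\ge d$ and we have constructed $g_{j+1}:M_{\ge j+1}\to B$. Consider the exact sequence
\[
0\to M_{\ge j+1}\to M_{\ge j}\to M_j\to0.
\]
The obstruction to extending $g_{j+1}$ over $M_{\ge j}$ is a morphism $M_j\to B$ of degree $1$.

The module $M_j$ is a sum of copies of $\F$ in degree $j$. Resolve each copy by $\mathcal K$. By self-duality, the morphisms of all degrees from one copy to $B$ form the space $H_*(\F\otimes_SB)$, with degrees shifted by $-j$. They are thus concentrated in degree $d-j\le0$, and the obstruction vanishes. Repeating this, we obtain $g_d:M_{\ge d}\to B$ extending $g_n$.

On homology, $f\circ g_d$ is an endomorphism of $M_{\ge d}$ that is the identity on $M_{\ge n}$. Since $M$ is torsion-free over the domain $T$, it is the identity on all of $M_{\ge d}$. Hence $f\circ g_d$ is an isomorphism in the derived category.
\end{proof}

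\subsection{Moving away from the vertex}
We now compare $M_{\ge d}$ with $M$. The construction is the familiar degeneration of a set of general points to a fat point.

\begin{lem}\label{lem:deform}
Suppose $d\ge0$, and let $G=M/M_{\ge d}$. Let
\[
\pi:H_*(C\otimes_SM)\to H_*(C\otimes_SG)
\]
be induced by the quotient map. Then $2\rk\pi\le\dim H_*(C\otimes_SG)$.
\end{lem}

\begin{proof}
Extend scalars to $\K$. The elements of $M\subset T$ are functions on the irreducible cone
\[
\mathcal X=\{U_1V_1=U_2V_2\}\subset\K^4.
\]
Let $u_1,\dots,u_r$ be a homogeneous basis of $M_{<d}$. These functions remain linearly independent on the dense open set where $U_1V_1\neq0$. So there are points $x_1,\dots,x_r$ in this set for which the evaluation map
\[
\mathrm{ev}:M\to\K^r,\qquad u\mapsto(u(x_1),\dots,u(x_r))
\]
is bijective on $M_{<d}$.

Make $\K[t]^r$ an $S$-module by letting each variable $w$ act on the $i$-th coordinate as multiplication by $t\,w(x_i)$. For homogeneous $u\in M$, define
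\[
\Pi(u)=t^{\deg u}\,\mathrm{ev}(u).
\]
This gives an $S$-linear map $\Pi:M\to\K[t]^r$. Let $\mathcal G$ be the $\K[t]$-span of its image, which is an $S$-submodule.

The elements $\Pi(u_1),\dots,\Pi(u_r)$ are independent over $\K[t]$. If $u$ is homogeneous of degree at least $d$, write $\mathrm{ev}(u)=\sum c_i\,\mathrm{ev}(u_i)$. Then
\[
\Pi(u)=\sum_ic_i\,t^{\deg u-\deg u_i}\,\Pi(u_i),
\]
and every exponent is positive. Thus $\mathcal G$ is free over $\K[t]$ with basis $\Pi(u_1),\dots,\Pi(u_r)$. Moreover, $\Pi$ induces an isomorphism of $S$-modules $G\cong\mathcal G/t\mathcal G$.

By the choice of the points, $U_1V_1$ is invertible on $\mathcal G\otimes\K(t)$. Since $C$ is a cone of $U_1V_1$, the differential module $D=C\otimes_S\mathcal G$ becomes acyclic over $\K(t)$. The map $\pi$ factors as
\[
H_*(C\otimes_SM)\to H_*(D)\to H_*(D/tD)=H_*(C\otimes_SG).
\]
The result now follows from Lemma \ref{lem:half}.
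\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signed}]
By mirroring all the data if necessary, we may assume that the moves are positive. By reversing $L_2$ and $K_2$ if necessary, we may assume that the linking number is $1$. The components of $L$ are unknotted, since moves preserve their knot types.

Let $d$ be the degree of $L$, and write
\[
\CFL(L)\simeq B\oplus\mathcal K^{m(L)},
\]
where $B$ is generated in degree $d$. Compose the maps of Lemma \ref{lem:map} along the sequence of moves, and then map the Hopf complex to $M$. We obtain a chain map $\CFL(L)\to M$ whose cone has finite dimensional homology. Its restriction to $B$ has the same property, because $H_*(\mathcal K)=\F$. Lemma \ref{lem:retract} then gives
\[
h_s(B)\ge h_s(M_{\ge d})\qquad\text{for all }s.
\]

The exact sequence $0\to M_{\ge d}\to M\to G\to0$ gives
\[
h_s(M_{\ge d})-h_s(M)=h_s(G)-2\rk\pi_s,
\]
where $\pi_s$ is the part of $\pi$ in Alexander grading $s$. The right side vanishes for all but finitely many $s$. So for $p_1,p_2\gg0$, equations \eqref{eq:large} and \eqref{eq:kappa} yield
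\[
D_p(L)-D_p(H)\ge m(L)\kappa+\dim H_*(C\otimes_SG)-2\rk\pi.
\]
By Lemma \ref{lem:deform}, this is at least $m(L)\kappa$.

Finally, apply Proposition \ref{prop:mono} to each move. It shows that $D_p(L)-D_p(H)$ is non-increasing in both variables, so the inequality holds for every $p$.
\end{proof}

\section{Simplifying two-bridge links}\label{sec:bridge}

In this section, we prove Proposition \ref{prop:bridge}. For integers $c_1,\dots,c_n$, consider the linear plumbing of $n$ unknotted annuli, where the $j$-th annulus has $c_j$ full twists. Let $\langle c_1,\dots,c_n\rangle$ be its oriented boundary. Every oriented two-bridge link with two components has the form
\[
\langle a_1,b_1,a_2,\dots,b_{k-1},a_k\rangle,
\]
and its linking number is $\pm\sum a_i$. Zero entries can be removed using
\[
\langle\dots,c,0,c',\dots\rangle=\langle\dots,c+c',\dots\rangle,\qquad
\langle0,c,\dots\rangle=\langle\dots\rangle,\qquad
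\langle\dots,c,0\rangle=\langle\dots\rangle.
\]

The symmetrized Seifert form is tridiagonal, with diagonal entries $2c_j$ and off-diagonal entries $\pm1$. Its signature $\sigma$ is monotone in each $c_j$. If no entry is zero, Gaussian elimination gives
\begin{equation}\label{eq:sig}
\sigma=\sum_j\sgn c_j.
\end{equation}

\begin{lem}\label{lem:twist}
Changing one $b_i$ by $\pm1$ is a move, whose sign depends only on the direction of the change.
\end{lem}

\begin{proof}
The change is a full twist along the circle $\gamma$ around the corresponding band. Cutting this band leaves a boundary connected sum of two plumbings of odd length, whose boundary has three components. Hence the two edges of the band lie on one component of the link, and they are oppositely oriented.

It follows that $\gamma$ bounds a disk missing the other component. On the first component, the twist is a crossing change that takes an unknot to an unknot. Such a crossing change is nugatory \cite{ST}. So $\gamma$ also bounds a disk missing the first component.
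\end{proof}

Call two sequences with $\sum a_i=\pm1$ \textbf{equivalent} if they are related by the identities above and by changes of a single $b_i$ that preserve $\sigma$. Since $\sigma$ is monotone, such a change can be made in unit steps that all preserve $\sigma$. The intermediate links are two-bridge links with linking number $\pm1$, so they are non-split and alternating. They are therefore thin of the same degree.

\begin{proof}[Proof of Proposition \ref{prop:bridge}]
Choose a shortest sequence equivalent to one that represents $L$. It has no zero entries. We claim that all its entries $b_i$ have the same sign.

The claim implies the proposition. Indeed, the equivalence gives the links $L^j$ by Lemma \ref{lem:twist}. Bringing all the $b_i$ to zero then uses moves of one sign, and ends at the Hopf link $\langle\sum a_i\rangle$.

To prove the claim, put
\[
\tau(x,y)=\sgn x+\sgn y-\sgn(x+y)=\sgn\big(xy(x+y)\big).
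\]
For sequences without zero entries, equation \eqref{eq:sig} gives the following two rules. Here $x,y,z$ occupy odd positions, and $b,b',b'',\beta$ occupy even positions.

\textbf{Rule 1.} If $\tau(x,y)=-\sgn b$, then the block $(x,b,y)$ is equivalent to $(x+y)$. This follows by changing $b$ to zero.

\textbf{Rule 2.} If $bb'<0$, then a sequence containing $(x,b,-x,b')$ or its reverse is equivalent to one with four fewer entries.

To see this, first suppose the block is preceded by $b''$. Enlarge $|b''|$ so that $|b''|>|b'|$, which preserves $\sigma$. Changing $b$ to zero now replaces $(b'',x,b,-x,b')$ by $(b''+b')$, and both contribute $\sgn b''$ to $\sigma$. If instead the block is at the start of the sequence, changing $b$ to zero deletes it, and its contribution to $\sigma$ was zero.

Now suppose the claim fails. Then the sequence contains a block $(x,b,y,b',z)$ with $bb'<0$. Negating all entries if necessary, assume $b>0>b'$. By minimality and Rule 2, the sums $x+y$ and $y+z$ are non-zero. By minimality and Rule 1, we have
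\[
\tau(x,y)=1,\qquad\tau(y,z)=-1.
\]
The first expression for $\tau$ gives the identity
\[
\tau(x,y)+\tau(x+y,z)=\tau(y,z)+\tau(x,y+z).
\]
It forces $\tau(x,y+z)=1$. In particular, $w=x+y+z$ is non-zero. The second expression for $\tau$ gives
\[
\tau(w,-y-z)=-\tau(x,y+z)=-1,\qquad \tau(-y-z,y)=\tau(y,z)=-1.
\]

Take $\beta=1$. Applying Rule 1 backwards and then forwards, we obtain
\[
(x,b,y,b',z)\sim(w,\beta,-y-z,b,y,b',z)\sim(w,\beta,-z,b',z).
\]
The last block has the same length as the first. It contains $(\beta,-z,b',z)$ with $\beta b'<0$, so Rule 2 shortens the sequence. This contradicts minimality and proves the claim.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLZ} M. Borodzik, B. Liu and I. Zemke, \emph{Lattice homology, formality, and plumbed L-space links}, preprint (2022).
\bibitem{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{L-space satellite operators and knot Floer homology}, preprint (2024).
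\bibitem{Dade} E. C. Dade, \emph{Endo-permutation modules over $p$-groups, II}, Ann. of Math. 108 (1978).
\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).
\bibitem{JM} A. Juh\'asz and M. Marengon, \emph{Concordance maps in knot Floer homology}, Geom. Topol. 20 (2016).
\bibitem{KL} \c{C}. Karakurt and T. Lidman, \emph{Rank inequalities for the Heegaard Floer homology of Seifert homology spheres}, Trans. Amer. Math. Soc. 367 (2015).
\bibitem{LM} T. Lidman and C. Manolescu, \emph{Floer homology and covering spaces}, Geom. Topol. 22 (2018).
\bibitem{Liu} Y. Liu, \emph{L-space surgeries on links}, Quantum Topol. 8 (2017).
\bibitem{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.
\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).
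\bibitem{OSprop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).
\bibitem{OS4} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).
\bibitem{OSlink} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).
\bibitem{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. 11 (2011).
\bibitem{Pet} I. Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. 4 (2013).
\bibitem{SP} P. S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin $3$-manifold groups}, arXiv:2603.26580.
\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. 64 (1989).
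\bibitem{Shen} W. Shen, \emph{A note on knot Floer homology of satellite knots with $(1,1)$-patterns}, preprint (2022).
\bibitem{Zem1} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019).
\bibitem{Zem2} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019).
\bibitem{Zem3} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019).
\bibitem{Zem4} I. Zemke, \emph{A general Heegaard Floer surgery formula}, arXiv:2308.15658.
\end{thebibliography}

\end{document}
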